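\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\cL}{{\cal L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}

\title{A Regular Black Hole from the Information Geometry\\ of Hot Yang--Mills Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rey and Hikida proposed, on the basis of numerical fits, that Hitchin's information metric on the moduli space of thermal Yang--Mills instantons is a five-dimensional black hole. We study this metric analytically when space is hyperbolic, with any curvature radius $R$, and when it is flat. For every temperature $T>0$ and every finite $R$ we prove that it is a complete, real-analytic, asymptotically anti-de Sitter black hole. Its horizon is regular, its Hawking temperature is $T$, and its Lorentzian section extends through the horizon. We compute the mass exactly: it is proportional to $(\nu^2-1)(\nu^2+11)$, where $\nu=2\pi TR$, and reproduces the energy of the free gluon gas at all temperatures. In flat space we settle a question left open by Rey and Hikida. The time component of the metric has an exact double zero, and the proposed horizon is a curvature singularity. The regular black holes converge to this geometry as $R\to\infty$ and resolve its singularity.
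\end{abstract}

\section{Background}

According to the gauge-gravity correspondence \cite{maldacena}, hot ${\cal N}=4$ Yang--Mills theory at large rank and strong coupling is described by a black hole in five-dimensional anti-de Sitter space. When the gauge theory lives on hyperbolic space of radius $R$ at temperature $T$, the Euclidean black hole is \cite{birmingham,emparan}
\begin{equation}
\dd s^2=U\,\frac{\dd t^2}{R^2}+\frac{\dd\varrho^2}{U}+\varrho^2\,\dd H_3^2,\qquad U=\varrho^2-1-\frac{\hat\mu}{\varrho^2}.
\label{einstein}
\end{equation}
Here the anti-de Sitter radius is one and $\dd H_3^2$ is the unit hyperbolic metric. The horizon radius $r_h$ determines the temperature and the mass parameter:
\begin{equation}
\nu\equiv2\pi TR=2r_h-\frac1{r_h},\qquad \hat\mu=r_h^4-r_h^2 .
\label{einstein2}
\end{equation}
The planar black brane is the limit $R\to\infty$.

At weak coupling one may look for the bulk geometry in the moduli space of instantons. Hitchin \cite{hitchin} regarded the action density as a probability distribution and gave the moduli space its Fisher--Rao metric. For one SU(2) instanton on $\mathbb R^4$ this is Euclidean anti-de Sitter space. Groisser and Murray \cite{gm} proved asymptotic hyperbolicity for a class of compact four-manifolds. Blau, Narain and Thompson \cite{bnt} showed that the metric remains Einstein to first order in a perturbation of the boundary metric.

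Rey and Hikida \cite{rh} applied the construction to the Harrington--Shepard caloron \cite{hs}, the periodic instanton on $\mathbb R^3\times S^1$. They fitted numerical values of the metric and interpreted the limit of infinite caloron size as a horizon. Their fit for the time component has a double zero there, whereas a horizon at nonzero temperature requires a simple zero. They asked whether this was a matter of numerical accuracy. They later obtained the BTZ black hole from a two-dimensional sigma model \cite{rh2}, where the thermal problem is conformally equivalent to the vacuum one. A different information metric, built from smeared free scalars, gives an asymptotically anti-de Sitter thermal geometry without the coordinate singularity of a horizon \cite{aoy}.

Does a regular five-dimensional black hole emerge from Yang--Mills instantons at a general temperature? If it does, is its mass related to the energy of the gas? We know of no earlier answer to either question.

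In this work we answer both affirmatively. Like \cite{rh}, we work at leading semiclassical order with gauge group SU(2) and use Hitchin's metric unmodified. We apply it to Harland's calorons on $\mathbb H^3\times S^1$ \cite{harland}, which contain the Harrington--Shepard caloron as their flat limit. Theorem~\ref{t1} shows that the metric is a regular black hole for all finite $R$ and all $T>0$. Theorem~\ref{t2} gives its mass,
\begin{equation}
\hat\mu=\frac{(\nu^2-1)(\nu^2+11)}{36}.
\label{mass}
\end{equation}
Theorem~\ref{t3} shows that in flat space the double zero is exact and is a curvature singularity. Theorem~\ref{t4} compares the horizon radius with (\ref{einstein2}).

\section{Theoretical procedure}

We choose units in which Euclidean time has period $1/T=2\pi$. These are the units of the numerical work in \cite{rh}. The base metric is
\begin{equation}
\dd t^2+\dd s_\alpha^2,\qquad \dd s^2_\alpha=\dd r^2+S^2\dd\Omega^2,\qquad S=\frac{\sinh\alpha r}{\alpha},\qquad \alpha=\frac1R=\frac1\nu .
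\end{equation}
Flat space is $\alpha=0$, $S=r$. We abbreviate
\[
\zeta=r+it,\qquad \sigma=\sinh r,\qquad C=\cosh r,\qquad \lambda=S'/S,\qquad w=\lambda\sigma ,
\]
and note that $\lambda'=-1/S^2$.

Witten's construction \cite{witten}, as adapted in \cite{harland}, associates a spherically symmetric self-dual SU(2) field with a holomorphic function $g(\zeta)$ such that $|g|<1$ for $r>0$ and $|g|=1$ at $r=0$. The action density is
\begin{equation}
\cL=\frac{(1-|\phi|^2)^2}{S^4}+\frac{2\,\big|\nabla|\phi|\big|^2}{S^2},\qquad |\phi|=\frac{2S|g'|}{1-|g|^2},
\label{density0}
\end{equation}
where $\nabla=(\partial_r,\partial_t)$. Harland's caloron of unit charge and trivial holonomy \cite[section 4.3]{harland} can be written as
\begin{equation}
g=e^{-\alpha\zeta}\,\frac{q-e^{-\zeta}}{1-qe^{-\zeta}},\qquad q=\frac{\ep}{\gamma+\alpha},\qquad \gamma=\sqrt{\alpha^2+\ep^2},\qquad \ep\ge0 .
\end{equation}
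With $E=(1-q^2)e^{-(1+\alpha)r}|1-qe^{-\zeta}|^{-2}$ one finds $1-|g|^2=2SE\psi$ and $|g'|=E|N|$, where
\begin{equation}
\psi=\gamma C-\ep\cos t+w,\qquad N=1+\gamma-\ep\cosh\zeta .
\end{equation}
Hence $|\phi|=|N|/\psi$. This expression also holds at $\alpha=0$, where $\gamma=\ep$ and it describes the Harrington--Shepard caloron of size $\rho_0=\sqrt{2/\ep}$. Large $\ep$ corresponds to a small instanton. At $\ep=0$ the field is a static monopole \cite{rossi,harland}.

To evaluate (\ref{density0}) we use
\[
1-|\phi|^2=\frac{\psi^2-|N|^2}{\psi^2},\qquad \big|\nabla|\phi|\big|=\frac{|N(\partial_r-i\partial_t)\psi-N'\psi|}{\psi^2}.
\]
In both numerators the terms quadratic in $\gamma$ and $\ep$ combine into $\gamma^2-\ep^2=\alpha^2$. The result is
\begin{equation}
\cL=\frac{|p|^2}{\psi^4},\qquad |p|^2\equiv p_1^2+2p_2^2+2p_3^2,
\label{density}
\end{equation}
with
\begin{align}
S^2p_1&=\alpha^2\sigma^2+w^2-1+(\gamma+\ep\cos t)(C-1)(w+1)+(\gamma-\ep\cos t)(C+1)(w-1),\label{p1}\\
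S\,p_2&=\alpha^2\sigma+w'+\gamma(\sigma+w')+\ep\cos t\,\big(C\sigma/S^2-\lambda\big),\label{p2}\\
S\,p_3&=\ep\sin t\,\big(\sigma^2/S^2-1\big).\label{p3}
\end{align}
Thus the vector $p$ has the form
\begin{equation}
p=a_0(r)+\gamma\,a_1(r)+\ep\cos t\;a_2(r)+\ep\sin t\;a_3(r),
\label{affine}
\end{equation}
and the $a_i$ are analytic in $(r,\alpha)$, including at $r=0$ and at $\alpha=0$.

We now place the centre at an arbitrary spatial point and at time $\tau$. Then $r$ is the distance from that point and $t$ is replaced by $t-\tau$. Put
\begin{equation}
X+iY=\ep e^{i\tau}.
\end{equation}
Both $p$ and $\psi$ are affine functions of $(\gamma,X,Y)$, and these variables obey
\begin{equation}
\gamma^2-X^2-Y^2=\alpha^2 .
\label{hyperboloid}
\end{equation}
For $\alpha>0$ this is a smooth hyperboloid with the monopole at its vertex, and the five-parameter moduli space is ${\cal M}=\mathbb R^2\times\mathbb H^3$. For $\alpha=0$ it is a cone. This difference underlies the results below.

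The base is not compact, so we need bounds that are uniform in $r$. We write $\lesssim$ for an inequality up to a constant factor. Let $m=1$ for $r\le1$, and let
\[
m=m_1+\sigma/S,\qquad m_1=\lambda\sigma^2/S^2\qquad\text{for }r>1 .
\]

\begin{lemma}
Fix $\alpha_0<\infty$ and $\gamma_0>0$. Uniformly in $r$, $t$, $0\le\alpha\le\alpha_0$ and $\gamma\ge\gamma_0$,
\begin{equation}
|a_i|+|a_i'|\lesssim m,\qquad |p|\gtrsim\gamma m,\qquad \psi\gtrsim C,\qquad S^2m^2/C^4\lesssim(1+r)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\max(\alpha,1/r)\le\lambda\le\alpha+1/r$, so $w\ge\sigma/r\ge1+r^2/6$. Also $w'=(CSS'-\sigma)/S^2\ge0$, because $SS'\ge r\ge\tanh r$. The third bound follows from $\psi\ge\gamma(C-1)+1$, and the fourth from $S\ge r$.

The first bound is clear for $r\le1$. For $r>1$, each term of (\ref{p1})--(\ref{p3}) contributes to $a_i$ a monomial in $\sigma,C,S,S'$ which is $O(m_1)$ or $O(\sigma/S)$. For example, $Cw/S^2=m_1C/\sigma$ and $C\sigma/S^3=m_1C/(\sigma S')$. The logarithmic derivatives of these monomials are bounded.

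For the second bound, observe that $w\ge1$ and $\gamma\ge\ep$ in (\ref{p1}). Therefore
\[
S^2p_1\ge2\gamma\min\{(C-1)(w+1),\,(C+1)(w-1)\}.
\]
This gives $p_1\gtrsim\gamma$ on bounded intervals of $r$, and $p_1\gtrsim\gamma m_1$ for $r>1$. Once $r$ is so large that $\lambda\le\sigma/2$, equation (\ref{p2}) gives $p_2\ge\gamma\,(\sigma/2S-C\sigma/S^3)$. Hence $\gamma\sigma/S\lesssim p_1+|p_2|$.
\end{proof}

It follows that, on compact sets of parameters $(\alpha,X,Y)\neq0$,
\begin{equation}
0<\cL,\qquad S^2\cL\lesssim(1+r)^{-2},\qquad |\partial\log\cL|\lesssim1\quad\text{for }\partial=\partial_r,\partial_t,\partial_X,\partial_Y .
\label{dominate}
\end{equation}
Liouville's equation for $g$ reads $\nabla^2\log\psi=(1-|\phi|^2)/S^2$. It implies $S^2\cL=\nabla^2(\log\psi+\frac12|\phi|^2)$. On integrating, the only boundary term is $\partial_r\log\psi\to1$ at infinity, so the total action is $8\pi^2$.

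The information metric is
\begin{equation}
G_{AB}=\frac5{16}\big\langle\partial_A\log\cL\;\partial_B\log\cL\big\rangle,\qquad \langle\,\cdot\,\rangle=\frac1{8\pi^2}\int(\,\cdot\,)\,\cL\;\dd{\rm vol}.
\end{equation}
The factor $5/16$ makes the anti-de Sitter radius one \cite{bnt}. Moving the centre at unit speed changes $r$ at the rate $-\cos\theta$, where $\theta$ is the angle from the direction of motion. Angular integration and the reflection $t-\tau\to\tau-t$ remove all cross terms, leaving
\begin{equation}
G=G_{\ep\ep}(\ep)\,\dd\ep^2+G_{\tau\tau}(\ep)\,\dd\tau^2+G_x(\ep)\,\dd s^2_\alpha,\qquad G_x=\frac5{48}\big\langle(\partial_r\log\cL)^2\big\rangle .
\label{form}
\end{equation}

\section{Analysis and Results}

We examine in turn the horizon, the asymptotic region, the flat limit and the size of the horizon.

\bigskip\noindent$\bullet$ \underline{The horizon}:

\begin{theorem}\label{t1}
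For every $\alpha>0$, $G$ is a complete, real-analytic Riemannian metric on $\mathbb R^2\times\mathbb H^3$. The thermal circle shrinks only on the monopole locus $\ep=0$. It does so smoothly, and the Hawking temperature equals $T$. The Lorentzian section extends analytically across a bifurcate Killing horizon at $\ep=0$.
\end{theorem}

\begin{proof}
Since $\alpha>0$, $\gamma$ is analytic in $(X,Y)$ on the whole plane. Move $(X,Y)$ a small complex distance $\delta$ from a real point. By (\ref{affine}) and the Lemma, $p$ changes by $O(\delta m)$ and $\psi$ by $O(\delta C)$. So $|p_1^2+2p_2^2+2p_3^2|\gtrsim m^2$ and $|\psi|\gtrsim C$ hold in a complex neighbourhood that does not depend on $(r,t)$. The integrands of $G$ are holomorphic there and obey the upper bounds (\ref{dominate}) in absolute value. Hence $G$ is real-analytic.

Next we show that $G$ is positive definite. We have $G_x>0$, because a positive integrable $\cL$ cannot be independent of $r$. For the other directions, take $\tau=0$ and evaluate (\ref{p1})--(\ref{p3}) at $r=0$:
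\begin{equation}
3p_1=3p_2=1+5\alpha^2+2(2+\alpha^2)\gamma+2(1-\alpha^2)\ep\cos t,\qquad p_3=0,\qquad \psi=1+\gamma-\ep\cos t .
\label{axis}
\end{equation}
At $\cos t=\pm1$ the expression for $p_1$ is divisible by $\psi$, and
\begin{equation}
\sqrt{3\cL}\,\Big|_{r=0,\ \cos t=\pm1}=\frac{1+2\alpha^2+3(\gamma\pm\ep)}{1+\gamma\mp\ep}.
\end{equation}
With the upper sign this has a strictly positive $\ep$-derivative, also at $\ep=0$. Thus $G_{\ep\ep}>0$. For $\ep>0$ the two values differ, so $G_{\tau\tau}>0$. At $X=Y=0$, rotation invariance makes the metric on the plane equal to $G_{\ep\ep}(0)(\dd X^2+\dd Y^2)$. This proves positivity. Completeness follows because $\mathbb H^3$ is complete and, by Theorem~\ref{t2} below, $\ep=\infty$ lies at infinite distance.

On the axis $Y=0$, the components $G_{XX}$, $G_{YY}$ and $G_x$ are even analytic functions of $X$, and the first two agree at $X=0$. Therefore
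\begin{equation}
G=P\,(\dd X^2+\dd Y^2)+Q\,(X\dd X+Y\dd Y)^2+G_x\,\dd s_\alpha^2 ,
\end{equation}
where $P,Q,G_x$ are analytic functions of $X^2+Y^2$ and $P>0$. In terms of the proper distance $\ell$ from $\ep=0$, this gives $G_{\tau\tau}=\ell^2+O(\ell^4)$. The surface gravity is $1$, and the Hawking temperature is $1/2\pi=T$.

The Wick rotation $\tau\to i\tau$ is $Y\to iY$. It yields
\begin{equation}
P\,(\dd X^2-\dd Y^2)+Q\,(X\dd X-Y\dd Y)^2+G_x\,\dd s_\alpha^2 ,
\label{kruskal}
\end{equation}
with $P,Q,G_x$ evaluated at $X^2-Y^2$. This is an analytic Lorentzian metric on $X^2-Y^2>-\delta$ for some $\delta>0$. So $X$ and $Y$ are Kruskal coordinates. The null surfaces $X=\pm Y$ form the horizon, and $|Y|>|X|$ is the interior.
\end{proof}

\medskip\noindent$\bullet$ \underline{The boundary and the mass}:

\begin{theorem}\label{t2}
For every $\alpha\ge0$ there is a size coordinate $\rho$, with $\rho^2\sim2/\ep$ as $\ep\to\infty$, in which
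\begin{align}
\rho^2G_{\rho\rho}&=1+O(\rho^6),\nonumber\\
\rho^2G_{\tau\tau}&=\big(1-\tfrac14\alpha^2\rho^2\big)^2-\tfrac34\mu\rho^4+O(\rho^6|\log\rho|),\label{fg}\\
\rho^2G_x&=\big(1+\tfrac14\alpha^2\rho^2\big)^2+\tfrac14\mu\rho^4+O(\rho^6|\log\rho|),\nonumber
\end{align}
where $\mu=(1-\alpha^2)(1+11\alpha^2)/36$.
\end{theorem}

\begin{proof}
We compare the caloron with a zero-temperature instanton near its centre, and use the Lemma elsewhere.

{\it Flat coordinates.} Let $y=(2/\alpha)\tanh(\alpha\zeta/2)$. Since $|\dd\zeta|/S=|\dd y|/\re y$, the base near the centre is conformal to $\mathbb R^4$, with $|{\bf x}|=\re y$ and $x_4={\rm Im}\,y$. Define $\hat\cL$ by $\cL\,\dd{\rm vol}=\hat\cL\,\dd^4x$, and put
\begin{equation}
\Gamma=\frac2\alpha\,\frac{1-g}{1+g}=\frac{y+\eta K/y}{1+\alpha^2\eta K/4},\qquad \eta=\frac4{\gamma+\ep},\qquad K=\frac y2\coth\frac\zeta2 .
\label{Gamma}
\end{equation}
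At $\alpha=0$ we take $y=\zeta$ and use the second expression for $\Gamma$. The field has the 't~Hooft form with harmonic prepotential $\Pi\propto\re\Gamma/\re y$ \cite{manton,harland}. For such a field, $\hat\cL=-\frac12\Box^2\log\Pi$ away from the pole of $\Pi$ \cite{jnr}.

Substituting $\zeta=y+\alpha^2y^3/12+\alpha^4y^5/80+\cdots$ gives
\[
K=1+K_2y^2+K_4y^4+\cdots,\qquad K_2=\frac{1-\alpha^2}{12},\qquad K_4=-\frac{1-5\alpha^2+4\alpha^4}{720}.
\]
The function $\Gamma$ is odd in $y$, and $\Gamma=y+\eta K(1/y-\alpha^2y/4)+O(\eta^2)$. After division by its coefficient of $y$ it becomes
\begin{equation}
y+\frac{\rho^2}{y}+\rho^2y^3h(y^2,\rho^2),\qquad h(0,0)=K_4-\frac{\alpha^2}4K_2=-\frac\mu{20}.
\end{equation}
This defines $\rho^2=\eta+O(\eta^2)$ as an analytic function of $\eta$, and $h$ is holomorphic near the origin. Consequently $\Pi=1+\rho^2/x^2+\rho^2W$, where $W$ is harmonic and
\[
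W=-\frac\mu{20}W_2+{\cal O}_2,\qquad W_2={\bf x}^2-3x_4^2=\sum_j\omega_jx_j^2,\qquad \omega=(1,1,1,-3).
\]
Here we set $V=x^2+\rho^2$ and fix a small ball $|x|<\delta$. The symbol ${\cal O}_n$ denotes a function whose derivatives $\partial_x^a\partial_{\rho^2}^b$ are $O(V^{n-|a|/2-b})$ on that ball.

{\it The density in the ball.} We have $x^2\Pi=V\,(1+\rho^2W-\rho^4W/V)$, so
\[
\log(x^2\Pi)=\log V+\rho^2W+\frac{\mu\rho^4}{20}\frac{W_2}V+\rho^4{\cal O}_1 .
\]
The operator $\Box^2$ annihilates $\log x^2$ and $W$. On $W_2$ times a radial function, $\Box$ acts as the eight-dimensional radial Laplacian. This gives $\Box^2(W_2/V)=64\,W_2\,(V^{-3}+3\rho^2V^{-4}+6\rho^4V^{-5})$. Therefore
\begin{equation}
\hat\cL=\hat\cL_0(1+f),\qquad \hat\cL_0=\frac{48\rho^4}{V^4},\qquad f=f_1+{\cal O}_3,\qquad f_1=-\frac\mu{30}W_2\Big(V+3\rho^2+\frac{6\rho^4}V\Big).
\end{equation}
For small $\delta$ and $\rho$ we have $|f|\le1/2$.

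{\it The density outside the ball.} Since $\eta\gamma=2+\alpha^2\eta^2/8$ and $\eta\ep=2-\alpha^2\eta^2/8$, both $\eta p$ and $\eta\psi$ are polynomials in $\eta$. Their coefficients, and the first derivatives of these, are $O(m)$ and $O(C)$ respectively. The Lemma gives $|\eta p|\gtrsim m$, and outside the ball $\eta\psi\ge2(C-\cos t)\gtrsim C$. From $\cL=\eta^2|\eta p|^2/(\eta\psi)^4$ we conclude that this region carries action $O(\rho^4)$. In it, $\nabla\log\cL=O(1)$ and $\rho\partial_\rho\log\cL=4+O(\rho^2)$.

{\it Translations.} The isometries that move the centre are generated by
\[
\xi_j=\partial_j-\tfrac14e_j\alpha^2\,(2x_j\,x\!\cdot\!\partial-x^2\partial_j),\qquad e=(1,1,1,-1).
\]
The corresponding metric component is $(5/128\pi^2)\int\cL\,s^2\,\dd{\rm vol}$, where $s=\xi_j\log\cL={\rm div}(\hat\cL\,\xi_j)/\hat\cL$. For $\hat\cL_0$ the last expression is
\[
s_0=-8\big(1+\tfrac14e_j\alpha^2\rho^2\big)\,x_j/V .
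\]
Integration over $\mathbb R^4$ then gives the metric component $(1+\frac14e_j\alpha^2\rho^2)^2/\rho^2$. For both densities the outside of the ball contributes $O(\rho^4)$. Inside it,
\[
\hat\cL s^2-\hat\cL_0s_0^2=\hat\cL_0\Big[fs_0^2+2s_0\,\xi_jf+\frac{(\xi_jf)^2}{1+f}\Big]
=\hat\cL_0\Big[\frac{64x_j^2}{V^2}f_1-\frac{16x_j}V\partial_jf_1+O(V^2)\Big].
\]
The remainder integrates to $O(\rho^4|\log\rho|)$. The explicit terms may be integrated over all of $\mathbb R^4$ at a cost $O(\rho^4)$. On the sphere $x^2=v$, the mean of $W_2$ is zero and the mean of $W_2x_j^2$ is $\omega_jv^2/12$. After an integration by parts, the explicit terms therefore give
\begin{align*}
-\int\hat\cL_0f_1\Big(\frac{96x_j^2}{V^2}-\frac{16}V\Big)\dd^4x
&=\frac{64\pi^2}5\,\omega_j\mu\rho^4\int_0^\infty v^3\Big(\frac1{V^5}+\frac{3\rho^2}{V^6}+\frac{6\rho^4}{V^7}\Big)\dd v\\
&=\frac{64\pi^2}5\,\omega_j\mu\rho^2\Big(\frac14+\frac3{20}+\frac1{10}\Big).
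\end{align*}
Multiplying by $5/128\pi^2$ yields $\omega_j\mu\rho^2/4$. This proves the last two lines of (\ref{fg}).

{\it Size.} Now let $s=\rho\partial_\rho\log\cL$. The total action is constant, so $\langle s\rangle=0$ and $\langle s^2\rangle=\langle(s-4)^2\rangle-16$. The same holds for $\hat\cL_0$, for which $s_0-4=-8\rho^2/V$ and $\langle s_0^2\rangle=16/5$. For both densities the outside of the ball contributes $O(\rho^8)$ to $\langle(s-4)^2\rangle$. Inside it, the two integrands differ by
\[
\hat\cL_0\Big[\frac{64\rho^4}{V^2}f-\frac{16\rho^2}V\rho\partial_\rho f+\frac{(\rho\partial_\rho f)^2}{1+f}\Big].
\]
The contribution of $f_1$ to the first two terms has zero angular mean. The rest is $O(\rho^8V^{-3})$ and integrates to $O(\rho^6)$.
\end{proof}

The first line of (\ref{fg}) says that $\rho$ is the Fefferman--Graham coordinate, up to a factor $1+O(\rho^6)$. Through order $\rho^4$, the other two lines are the Fefferman--Graham expansion of (\ref{einstein}) with $\hat\mu=\mu R^4$. This establishes (\ref{mass}).

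At $\alpha=1$ we have $K\equiv1$, and the caloron is a conformal image of the ordinary instanton \cite{garland,harland}. Then $f=0$ everywhere, and $G$ is exactly (\ref{einstein}) with $\hat\mu=0$. At $\alpha=0$ we find $\rho^{-2}=\rho_0^{-2}+1/12$, so $\rho$ is the effective size used in \cite{gpy,rh}. With units restored, the flat-space mass parameter is $\mu=\frac49(\pi T)^4$. The black brane has $\mu=(\pi T)^4$.

The mass has a direct meaning in the gauge theory. The holographic energy density \cite{dss} of (\ref{fg}), measured from the state $\nu=1$ on the same space, is $3\mu/16\pi G_N$. A gas of $n$ free vector fields on $\mathbb H^3$ has energy density \cite[eq.~(30)]{emparan}
\[
{\cal E}(\nu)=\frac{n\,(\nu^4+10\nu^2)}{240\pi^2R^4},
\]
and its central charge is $c=n/10$. Fix Newton's constant by the standard relation $c=\pi/8G_N$ \cite{hensk}. Then
\begin{equation}
\frac{3\mu}{16\pi G_N}=\frac{n\,(\nu^2-1)(\nu^2+11)}{240\pi^2R^4}={\cal E}(\nu)-{\cal E}(1).
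\label{gas}
\end{equation}
With this normalization, the black hole has the energy of the free gluon gas at every temperature. The match is with the gluons alone; the scalars and fermions of the ${\cal N}=4$ theory do not enter the classical caloron.

\bigskip\noindent$\bullet$ \underline{Flat space}:

\medskip\noindent
We turn to the metric studied in \cite{rh}. Let $\cL_*$ be the density (\ref{density}) at $\alpha=\ep=0$, which is that of the flat BPS monopole, and define
\begin{equation}
r_*^2=\frac5{48}\int_0^\infty\frac{(\cL_*')^2}{\cL_*}\,r^2\dd r,\qquad
\kappa=\frac{896}{81}\log6-\frac{272\sqrt2}{81}\arctan\frac1{\sqrt2}-\frac{2224}{135}\approx0.423 .
\end{equation}

\begin{theorem}\label{t3}
As $\alpha\to0$, the components (\ref{form}) converge to those of the flat-space metric, locally uniformly on $\ep>0$. For $\alpha=0$ there is a constant $b>0$ such that, as $\ep\to0$,
\begin{equation}
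G_{\ep\ep}=\frac{5\kappa}{16\,\ep}+O(1),\qquad G_{\tau\tau}\sim b^2\ep^2,\qquad G_x\to r_*^2 .
\label{ir}
\end{equation}
The end $\ep=0$ is at finite distance. If $\ell$ is the distance from it and ${\cal K}$ is the sectional curvature of the $(\ep,\tau)$ plane, then
\begin{equation}
G_{\tau\tau}\sim\Big(\frac{4b}{5\kappa}\Big)^2\ell^4,\qquad \liminf_{\ell\to0}\,\ell^2{\cal K}\le-2 .
\label{singular}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{dominate}) and dominated convergence, the components are jointly continuous in $\alpha\ge0$ and $\ep>0$. This is the first assertion. The proofs of analyticity and positivity in Theorem~\ref{t1} also apply at $\alpha=0$ when $\ep>0$.

Now set $\alpha=0$ and let $0\le\ep\le1$. For $r\le1$ the density is analytic and positive up to $\ep=0$, since $p_1\ge(w^2-1)/r^2\ge1/3$ and $\psi\ge1$. For $r\ge1$, equations (\ref{p1})--(\ref{p3}) give
\[
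2e^{-r}\psi\simeq\frac{1+\ep r}r,\qquad 4e^{-2r}p_1\simeq\frac{1+2\ep r}{r^4},\qquad 4e^{-2r}(p_2+ip_3)\simeq\frac{\ep e^{it}}{r^3}.
\]
Here $\simeq$ means that the difference, and each of its derivatives in $r,t,\ep$, is bounded by a power of $r$ times $e^{-r}$, uniformly in $\ep$. The first two right-hand sides are bounded below by inverse powers of $r$. We may therefore take logarithms:
\begin{equation}
\log\cL\simeq\log\frac{F(\ep r)}{r^4},\qquad F(x)=\frac{1+4x+6x^2}{(1+x)^4},\qquad F'(x)=-\frac{12x^2}{(1+x)^5}.
\label{tail}
\end{equation}

It follows that $\langle(\partial_\ep\log\cL)^2\rangle=\ep^{-1}\int_0^\infty(F'^2/F)\,\dd x+O(1)$. With $v=x/(1+x)$ the integral is
\[
144\int_0^1\frac{v^4(1-v)^2\,\dd v}{1+2v+3v^2}
=144\int_0^1\Big[\frac{v^4}3-\frac{8v^3}9+\frac{22v^2}{27}-\frac{20v}{81}-\frac{26}{243}+\frac{112v+26}{243(1+2v+3v^2)}\Big]\dd v=\kappa .
\]

The leading term of (\ref{tail}) does not depend on $t$, and $\cL$ is static at $\ep=0$. Hence $\ep^{-1}\partial_t\log\cL$ is uniformly bounded. So is $\partial_r\log\cL$, and $\cL\lesssim(1+r)^{-4}$. Dominated convergence gives the other two limits in (\ref{ir}), with
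\[
b^2=\tfrac5{16}\big\langle(\partial_\ep\partial_t\log\cL)^2\big\rangle_{\ep=0}.
\]
By (\ref{axis}), $\partial_\ep\partial_t\log\cL=-8\sin t$ at $r=\ep=0$. Thus $b>0$.

From (\ref{ir}) we get $\ell\sim\frac12\sqrt{5\kappa\ep}$. Hence $\Phi\equiv\sqrt{G_{\tau\tau}}\sim c_0\ell^2$ with $c_0=4b/5\kappa$. For the warped product (\ref{form}), ${\cal K}=-\Phi''(\ell)/\Phi$. If the inequality in (\ref{singular}) failed, we would have $\Phi''\le2c_1$ near $\ell=0$ for some $c_1<c_0$. The function $\Phi-c_1\ell^2$ would then be concave and $o(\ell)$, and therefore nonpositive. This contradicts $\Phi\sim c_0\ell^2$.
\end{proof}

The radial coordinate of \cite{rh} is defined by $u^{-2}=\rho_0^{-2}+u_0^{-2}$, so $u_0-u$ is asymptotically proportional to $\ep$. The double zero seen there is therefore exact. The Kretschmann scalar is at least $4{\cal K}^2$, and it is the same function of $\ell$ in both signatures. Radial null geodesics reach $\ell=0$ at finite affine parameter $\int\Phi\,\dd\ell$, with unbounded curvature along them. They cannot be continued in any $C^2$ extension. Thus the flat-space geometry has no regular horizon at $u_0$, and the continuation of the fitted metric past $u_0$ does not describe an interior.

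The theorem is consistent with the numerical data of \cite{rh}. For large calorons it gives $G_{\rho_0\rho_0}\sim5\kappa/2\rho_0^4\approx1.06/\rho_0^4$. Their fit, in our normalization, gives $1/(0.91\rho_0^4)\approx1.10/\rho_0^4$.

\bigskip\noindent$\bullet$ \underline{The horizon radius}:

\medskip\noindent
For $\alpha>0$ the horizon has metric $r_h^2\,\dd H_3^2$, where $r_h^2=G_x(0)/\alpha^2$.

\begin{theorem}\label{t4}
At all temperatures $r_h^2>5/12$. Moreover
\[
\lim_{\nu\to\infty}\frac{r_h}\nu=r_*,\qquad \lim_{\nu\to0}r_h^2=\frac5{12},\qquad r_h\big|_{\nu=1}=1,\qquad \frac{\dd r_h}{\dd\nu}\Big|_{\nu=1}=\frac13 .
\]
\end{theorem}

\begin{proof}
Put $\chi=S\sqrt\cL$. An integration by parts gives $\int(\partial_r\sqrt\cL)^2S^2\dd r=\int(\chi'^2+\alpha^2\chi^2)\,\dd r$. Hence $\langle(\partial_r\log\cL)^2\rangle>4\alpha^2$, which is the lower bound.

At $\ep=0$ the field is the hyperbolic monopole of \cite{nash}. With $k=1+\alpha$ we have
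\[
|\phi|=\frac{kS}{\sinh kr},\qquad H\equiv-\partial_r\log|\phi|=k\coth kr-\lambda,\qquad \cL=A^2+2B^2,
\]
where $A=H'=(1-|\phi|^2)/S^2>0$ and $B=H|\phi|/S$. Differentiation gives
\begin{equation}
S^2\cL=\big[(1-|\phi|^2)H\big]',\qquad
\frac{\cL'}\cL=-4\,\frac{\lambda A^2+k\coth(kr)B^2-2AB|\phi|/S}{A^2+2B^2}.
\label{score}
\end{equation}

Let $\alpha\to0$. On $r\le1$ the density converges smoothly to $\cL_*>0$. On $r\ge1$, $\cL'/\cL$ is uniformly bounded by (\ref{score}), and $S^2\cL\le S^{-2}+2|\phi|^2\lesssim r^{-2}$. Dominated convergence gives $G_x(0)\to r_*^2$, which is the first limit.

For the remaining assertions we rescale to $R=1$. The formulas above then hold with $S=\sinh r$ and $k=1+\nu$, and
\[
\int_0^\infty\cL S^2\dd r=\nu,\qquad r_h^2=\frac{5I}{48\nu},\qquad I=\int_0^\infty\frac{\cL'^2}{\cL}S^2\dd r .
\]

Let $\nu\to0$. The ratio $\cL'/\cL$ stays uniformly bounded. For $r\ge1$ this follows from (\ref{score}). For $r\le1$ it holds because $\cL/\nu^2$ is analytic at $\nu=0$ and $A/\nu\to2(r\coth r-1)/S^2>0$. Next, $0\le H\le\nu$ implies $1-|\phi|^2\le2\nu r$. So any bounded interval of $r$ has probability $O(\nu)$, and $\langle A^2/\cL\rangle=O(\nu)$. For $r\ge1$, (\ref{score}) gives $\cL'/\cL=-2+O(A^2/\cL+\nu+e^{-r})$. Hence $I/\nu\to4$, which is the second limit.

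At $\nu=1$ we have $\cL=3\,{\rm sech}^4r$ and $I=48/5$, so $r_h=1$. Near $\nu=1$ the integrand of $I$ and its $\nu$-derivative decay exponentially, uniformly in $\nu$. We denote $\partial_\nu$ by a dot and the Laplacian of $\mathbb H^3$ by $\Delta$. Then
\[
\dot I=-\int_0^\infty\dot\cL\,\big[2\Delta\log\cL+(\partial_r\log\cL)^2\big]S^2\dd r=24\int_0^\infty S^2\dot\cL\;{\rm sech}^2r\,\dd r .
\]
We insert $S^2\cL=(1-|\phi|^2)/S^2+\frac12(|\phi|^2)''$ and $\partial_\nu|\phi|^2=(1-2r\coth2r)\,{\rm sech}^2r$, integrate by parts, and put $v=\tanh r$:
\[
\dot I=24\int_0^1(1-v^2)\Big(3v^2-\frac1{v^2}\Big)\Big[1-\Big(v+\frac1v\Big){\rm artanh}\,v\Big]\dd v .
\]
With a lower cutoff $\delta$, the two terms in the square bracket contribute $\frac{12}5-\frac1\delta$ and $\frac1\delta-\frac{26}{15}$, up to $o(1)$. Thus $\dot I=16$, and $\partial_\nu r_h^2=\frac5{48}(16-\frac{48}5)=\frac23$.
\end{proof}

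The table compares the emergent black hole with the Einstein black hole (\ref{einstein2}).
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
 & information metric & Einstein metric\\ \hline
$\nu\to0$ & $r_h^2\to\frac5{12},\quad\hat\mu\to-\frac{11}{36}$ & $r_h^2\to\frac12,\quad\hat\mu\to-\frac14$\\
first order at $\nu=1$ & $r_h=1+\frac13(\nu-1),\quad\hat\mu=\frac23(\nu-1)$ & the same\\
$\nu\to\infty$ & $r_h\sim r_*\nu,\quad\hat\mu\sim\frac1{36}\nu^4$ & $r_h\sim\frac12\nu,\quad\hat\mu\sim\frac1{16}\nu^4$
\end{tabular}
\end{center}
The agreement in the middle row is what the first-order result of \cite{bnt} suggests, although a change of period is a conical perturbation of $S^4$ and not a smooth one. We did not use that result, so the agreement is a check on both Theorem~\ref{t2} and Theorem~\ref{t4}. At high temperature the horizon area per unit boundary volume grows as $T^3$. As $T\to0$ it stays positive, as Emparan found at strong coupling \cite{emparan}.

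In summary, the one-caloron sector gives a regular asymptotically anti-de Sitter black hole at every temperature, provided space has negative curvature, however small. The horizon is the moduli space of the static monopole. It becomes singular in exactly flat space, where the hyperboloid (\ref{hyperboloid}) degenerates to a cone. We have constructed the interior (\ref{kruskal}) only near the horizon, and have not determined where it ends for $\nu\ne1$. That question and the loop corrections to (\ref{gas}) remain open.

\end{document}
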